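# A short proof of the Friedlander–Suen theorems on forced active scalar equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedlander and Suen proved that a class of forced active scalar equations with dissipation $\Lambda^\gamma$ has a global attractor in $H^1$, which is invariant, maximal and finite-dimensional when $1\le\gamma\le2$. We give a short, self-contained proof that yields these conclusions for all $0<\gamma\le2$. One energy estimate for the difference of two solutions gives uniqueness, continuity and finite dimension. Applied to a solution and its translate, it also gives compactness. We include short proofs of their two vanishing diffusion theorems, with rate $O(\kappa)$.

## 1. Introduction

### Setting

Let $d\in\{2,3\}$ and $0<\gamma\le2$, and give $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ its normalised measure. Data, forces and solutions are real and have mean zero. Write $\Lambda=\sqrt{-\Delta}$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ inner product. The norm on the mean-zero Sobolev space $H^s$ is $\|f\|_s=\|\Lambda^sf\|_{L^2}$, which is nondecreasing in $s$.

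We study
$$
\partial_t\theta+u[\theta]\cdot\nabla\theta+\kappa\Lambda^\gamma\theta=S(x),\qquad \theta(0)=\theta_0. \tag{1}
$$
The velocity is real and divergence-free, and is given by a Fourier multiplier:
$$
\widehat{u[f]}(k)=m(k)\hat f(k),\qquad k\cdot m(k)=0,\qquad m(0)=0 .
$$

In Friedlander and Suen [1], $u_j=\partial_iT^\nu_{ij}\theta$ depends on a parameter $\nu\ge0$. For $\nu=0$, their assumption A5 gives $|m(k)|\le C|k|$. For $\nu>0$, their assumption A3 gives
$$
|m(k)|\le C|k|^{-2}. \tag{2}
$$
They spell this out as smoothing of order two in every $L^p$ [1, (1.4)], so that in particular $\|\Lambda^2u[f]\|_{L^4}\le C\|f\|_{L^4}$. By Sobolev embedding, this gives
$$
\|\nabla u[f]\|_{L^\infty}\le C\|f\|_{L^4}. \tag{3}
$$

A size bound on a symbol does not by itself imply $L^p$ bounds for $p\ne2$. The $L^p$ estimate must therefore be read as part of the standing hypotheses of [1], where it is used for every $d$ and $\gamma$. It holds for Mikhlin symbols of order $-2$. We need only its consequence (3), and only when $d=3$ and $\gamma\le\frac12$. In that range, neither [1] nor this paper treats multipliers that violate (3).

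### Results

A *global attractor* is a compact set $\mathcal G\subset H^1$ that attracts every bounded set in the $H^1$ Hausdorff semidistance and is minimal among closed sets with this property. Its *fractal dimension* is $\limsup_{\varepsilon\to0}\log N_\varepsilon/\log(1/\varepsilon)$, where $N_\varepsilon$ is the least number of $H^1$ balls of radius $\varepsilon$ that cover it.

**Theorem A.** *Let $\kappa>0$, $0<\gamma\le2$ and $S\in H^1$. Assume (2), and also (3) if $d=3$ and $\gamma\le\frac12$. Then (1) defines a semigroup of continuous maps $\pi(t):H^1\to H^1$, which has a unique global attractor $\mathcal G$. Moreover:*

1. *$\pi(t)\mathcal G=\mathcal G$ for all $t\ge0$;*
2. *$\mathcal G$ contains every $H^1$-bounded invariant set;*
3. *$\mathcal G$ is bounded in $H^{1+\gamma/2}$ and has finite fractal dimension in $H^1$.*

In the next two theorems, $\theta^\kappa$ and $\theta^0$ solve (1) with diffusivities $\kappa>0$ and $0$, and with the same datum and force.

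**Theorem B.** *Assume (2). If $\theta^\kappa$ and $\theta^0$ are smooth on $\mathbb T^d\times[0,T]$, then for every $s\ge0$,*
$$
\sup_{t\le T}\|\theta^\kappa(t)-\theta^0(t)\|_s=O(\kappa)\qquad(\kappa\to0).
$$

**Theorem C.** *Assume only $|m(k)|\le A|k|$. Suppose that each of the solutions $\theta^\kappa,\theta^0$ is analytic on $[0,\bar T]$ with radius at least $\bar\tau$, meaning that $\sup_{t\le\bar T}\|e^{\rho\Lambda}\theta(t)\|_0<\infty$ for all $\rho<\bar\tau$. Then for each $\tau\in(0,\bar\tau)$ there is $T\in(0,\bar T]$ such that, for every $r\ge0$,*
$$
\sup_{t\le T}\|\Lambda^re^{\tau\Lambda}(\theta^\kappa-\theta^0)(t)\|_0=O(\kappa)\qquad(\kappa\to0).
$$

### Previous results and what is new

Theorems A, B and C contain Theorems 2.3, 2.1 and 2.2 of [1], respectively. There, Theorem A is proved for $S\in H^1\cap L^\infty$, with invariance, maximality and finite dimension restricted to $\gamma\in[1,2]$. The survey [2] has the same restriction. The 2026 paper [3] adds a damping term $\lambda(\Lambda+1)\theta$ and obtains these three properties when $\gamma\ge1$ or $\lambda>0$, so it too requires dissipation of order at least one. I know of no earlier simplification of the proof in [1].

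That proof adapts methods developed for the critical surface quasi-geostrophic equation in [4, 5]. The two proofs compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Absorbing ball in $H^1$ | De Giorgi iteration, a Hölder estimate, nonlinear lower bounds for $\Lambda^\gamma$ | Test with $\theta$ or $\theta^3$, and with $-\Delta\theta$ |
| Continuity | An $H^1$ difference estimate using fractional product rules | Estimate (5) below |
| Compactness | A higher-order commutator estimate, uniform Gronwall lemma | Estimate (5) for a translate |
| Finite dimension | Uniform differentiability, compactness of the linearisation, trace estimates, volume contraction theory | Estimate (5) and a covering |

The main contribution is this reduction to a single difference estimate. Differences are measured starting from $L^2$, although the phase space is $H^1$. This choice removes the restriction $\gamma\ge1$. The assumption $S\in L^\infty$ also disappears. We do not try to optimise the dimension bound, for which volume contraction is generally the better tool.

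The individual techniques are classical. Passing from $L^p$ bounds to Sobolev bounds is familiar from the quasi-geostrophic equation [6, 7]. The $L^4$ Poincaré inequality below is a case of one in [8]. The covering argument goes back to Ladyzhenskaya [9]; see [10] for the smoothing form used here. Gaining a derivative from translates is Nirenberg's difference quotient method. We use no result of [1] and no abstract theorem on attractors.

## 2. The difference estimate

Sections 2–4 assume the hypotheses of Theorem A. Constants in these sections may depend on $d,\gamma,\kappa,m$, and in Sections 3–4 also on $\|S\|_1$.

Since $\sum_{k\ne0}|k|^{-4}<\infty$ for $d\le3$, (2) and Cauchy–Schwarz give
$$
\sum_k|k|^n\,|\widehat{u[f]}(k)|\le C\|f\|_n\qquad(n=0,1,2,\dots). \tag{4}
$$
In particular, $\|u[f]\|_{C^n}\le C_n\|f\|_n$.

A *solution* on $[0,T]$ is a distributional solution of (1) in
$$
C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^{1+\gamma/2}).
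$$
This class includes the $H^1$ solutions of [1]. By (4) and $\gamma\le1+\gamma/2$, every term of (1), including $\partial_t\theta$, lies in $L^2_{t,x}$. So does $\theta^3$, because $H^1\subset L^6$. We may therefore test (1) with $\theta$, $\theta^3$ and $\Lambda^\gamma\theta$ and use the usual chain rules in time. The same applies to differences of solutions.

**Lemma 1.** *For $f\in H^1$ and $w\in H^{1+\gamma/2}$,*
$$
|\langle u[f]\cdot\nabla w,\Lambda^\gamma w\rangle|\le C\|f\|_1\|w\|_{\gamma/2}^2 .
$$

*Proof.* By density we may take $w$ to be a trigonometric polynomial. Put $u=u[f]$. Since $u\cdot\nabla$ is skew-adjoint,
$$
2\langle u\cdot\nabla w,\Lambda^\gamma w\rangle
=i\sum_{k,l\ne0}\big(\hat u(l-k)\cdot k\big)\big(|l|^\gamma-|k|^\gamma\big)\hat w(k)\overline{\hat w(l)} .
$$
Let $a=\min(|k|,|l|)$ and $b=\max(|k|,|l|)$. Incompressibility gives $\hat u(l-k)\cdot k=\hat u(l-k)\cdot l$, so this factor has modulus at most $a|\hat u(l-k)|$. Since $\gamma/2\le1$,
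$$
\frac{a(b^\gamma-a^\gamma)}{(ab)^{\gamma/2}}
=a\Big[\Big(\frac ba\Big)^{\gamma/2}-\Big(\frac ab\Big)^{\gamma/2}\Big]
\le a\Big(\frac ba-\frac ab\Big)\le2(b-a)\le2|l-k| .
$$
Hence
$$
|\langle u\cdot\nabla w,\Lambda^\gamma w\rangle|
\le\sum_{k,l}|l-k||\hat u(l-k)|\;|k|^{\gamma/2}|\hat w(k)|\;|l|^{\gamma/2}|\hat w(l)| .
$$
Apply Cauchy–Schwarz for each fixed $l-k$, and then (4) with $n=1$. ∎

**Proposition 2.** *Let $\theta,\tilde\theta$ be solutions on $[0,T]$ with forces $S,\tilde S\in H^1$, and suppose both solutions are bounded by $R$ in $H^1$. Put $w=\theta-\tilde\theta$. Then for $0<t\le T$,*
$$
\|w(t)\|_0^2+t\|w(t)\|_{\gamma/2}^2\le C_{R,T}\big(\|w(0)\|_0^2+\|S-\tilde S\|_0^2\big). \tag{5}
$$
*Consequently,*
$$
t\|\theta(t)\|_{1+\gamma/2}^2\le C_{R,T}\big(\|\theta(0)\|_1^2+\|S\|_1^2\big). \tag{6}
$$

*Proof.* The difference satisfies
$$
\partial_tw+u[\theta]\cdot\nabla w+\kappa\Lambda^\gamma w=F,\qquad F=S-\tilde S-u[w]\cdot\nabla\tilde\theta .
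$$
By (4) with $n=0$, we have $\|F\|_0\le\|S-\tilde S\|_0+CR\|w\|_0$. Testing with $w$ gives
$$
\frac d{dt}\|w\|_0^2+2\kappa\|w\|_{\gamma/2}^2\le\|F\|_0^2+\|w\|_0^2 .
$$
Testing with $\Lambda^\gamma w$ and using Lemma 1 gives
$$
\frac d{dt}\|w\|_{\gamma/2}^2
\le CR\|w\|_{\gamma/2}^2+2\|F\|_0\|w\|_\gamma-2\kappa\|w\|_\gamma^2
\le CR\|w\|_{\gamma/2}^2+\frac{\|F\|_0^2}{2\kappa}.
$$
Thus $E=\|w\|_0^2+2\kappa t\|w\|_{\gamma/2}^2$ satisfies $E'\le C_{R,T}(E+\|S-\tilde S\|_0^2)$. Gronwall's inequality proves (5).

Since $u[\cdot]$ commutes with translations, $\tilde\theta(x,t)=\theta(x+he_j,t)$ is a solution with force $S(x+he_j)$. For this pair, the right side of (5) is at most
$$
C_{R,T}\,h^2\big(\|\partial_j\theta(0)\|_0^2+\|\partial_jS\|_0^2\big).
$$
Divide (5) by $h^2$ and let $h\to0$, using Fatou's lemma on the Fourier side. Summing over $j$ gives (6). ∎

## 3. Existence and an absorbing ball

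**Proposition 3.** *Every $\theta_0\in H^1$ gives a unique global solution. There are $C,c,q>0$, independent of $\theta_0$, such that*
$$
\|\theta(t)\|_1^2\le C\big(1+e^{-ct}\|\theta_0\|_1^q\big)\qquad(t\ge0). \tag{7}
$$

*Proof.* Uniqueness follows from (5).

**Step 1: two inequalities.** We claim that there are $p\in\{2,4\}$ and $0\le\delta<\gamma/2$ such that, for all $f\in H^{1+\gamma/2}$,
$$
\int|\nabla u[f]|\,|\nabla f|^2\le C\|f\|_{L^p}\|f\|_{1+\delta}^2,
\qquad
\langle\Lambda^\gamma f,f^{p-1}\rangle\ge c\|f\|_{L^p}^p. \tag{8}
$$
By density it suffices to consider smooth $f$.

If $d=2$ or $\gamma>\frac12$, take $p=2$. The second inequality is immediate. The first follows from $\|\nabla u[f]\|_1\le C\|f\|_0$, Hölder's inequality, and the following embeddings:

- for $d=3$, take $\delta=\frac14$ and use $H^1\subset L^6$ and $H^{1/4}\subset L^{12/5}$;
- for $d=2$, take $\delta=\gamma/4$ and use $H^1\subset L^{1/\delta}$ and $H^\delta\subset L^{2/(1-\delta)}$.

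If $d=3$ and $\gamma\le\frac12$, take $p=4$ and $\delta=0$. The first inequality follows from (3). For the second, use the standard formula, valid for $0<\gamma<2$,
$$
\langle\Lambda^\gamma f,g\rangle=\frac12\iint J(x-y)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)\,dx\,dy,
$$
where $J(z)=c_{d,\gamma}\sum_{n\in\mathbb Z^d}|z+2\pi n|^{-d-\gamma}\ge c>0$. For $g=f^3$ the integrand is nonnegative. Replacing $J$ by $c$ gives the lower bound
$$
c\Big(\int f^4-\int f\int f^3\Big)=c\|f\|_{L^4}^4 .
$$

**Step 2: the $H^1$ estimate and local existence.** First let $\theta$ denote a Fourier–Galerkin approximation of (1). Testing with $-\Delta\theta$ and using incompressibility and (8), we get
$$
\frac12\frac d{dt}\|\theta\|_1^2+\kappa\|\theta\|_{1+\gamma/2}^2
\le C\|\theta\|_{L^p}\|\theta\|_{1+\delta}^2+\|S\|_1\|\theta\|_1 .
$$
Interpolation and $\|\theta\|_0\le\|\theta\|_{L^p}$ give
$$
\|\theta\|_{1+\delta}\le\|\theta\|_{L^p}^\alpha\|\theta\|_{1+\gamma/2}^{1-\alpha},
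\qquad \alpha=\frac{\gamma/2-\delta}{1+\gamma/2}\in(0,1).
$$
By Young's inequality, with $q=2+1/\alpha$,
$$
\frac d{dt}\|\theta\|_1^2+\kappa\|\theta\|_{1+\gamma/2}^2\le C\big(1+\|\theta\|_{L^p}^q\big). \tag{9}
$$
Therefore
$$
\|\theta(t)\|_1^2\le e^{-\kappa t}\|\theta_0\|_1^2+C\int_0^te^{-\kappa(t-s)}\big(1+\|\theta(s)\|_{L^p}^q\big)\,ds. \tag{10}
$$

Since $H^1\subset L^p$, (9) bounds the approximations in $L^\infty_tH^1\cap L^2_tH^{1+\gamma/2}$ on an interval $[0,T]$ whose length depends only on an upper bound for $\|\theta_0\|_1$. Their time derivatives are then bounded in $L^2_{t,x}$. By Rellich and Arzelà–Ascoli, a subsequence converges in $C([0,T];L^2)$. By interpolation with $L^6$, it also converges in $C([0,T];L^4)$. The limit is a solution satisfying (10).

Inequality (10) is preserved when consecutive time intervals are joined. It therefore holds on the maximal interval of existence.

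**Step 3: the global bound.** Test (1) itself with $\theta^{p-1}$. The transport term vanishes, and (8) gives
$$
\frac1p\frac d{dt}\|\theta\|_{L^p}^p+c\kappa\|\theta\|_{L^p}^p\le\|S\|_{L^p}\|\theta\|_{L^p}^{p-1}.
$$
Hence $\|\theta(t)\|_{L^p}\le C(1+e^{-c\kappa t}\|\theta_0\|_1)$. Substituting this into (10) proves (7), after adjusting the constants. In particular the $H^1$ norm stays bounded, so the solution is global. ∎

## 4. Proof of Theorem A

Proposition 3 defines the semigroup $\pi(t)$.

**Continuity and compactness.** Let $X\subset H^1$ be bounded and let $t>0$. By (7), Proposition 2 applies to all solutions starting in $X$, with one value of $R$. So $\pi(t)X$ is bounded in $H^{1+\gamma/2}$, and
$$
\|\pi(t)f-\pi(t)g\|_{\gamma/2}\le C_{X,t}\|f-g\|_0\qquad(f,g\in X). \tag{11}
$$
The interpolation inequality $\|h\|_1\le\|h\|_{\gamma/2}^{\gamma/2}\|h\|_{1+\gamma/2}^{1-\gamma/2}$ then gives
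$$
\|\pi(t)f-\pi(t)g\|_1\le C_{X,t}\|f-g\|_0^{\gamma/2}\qquad(f,g\in X). \tag{12}
$$
Thus $\pi(t)$ is continuous on $H^1$ and maps bounded sets to relatively compact sets.

**The attractor.** By (7), some ball $B\subset H^1$ is absorbing: for each bounded $X$, we have $\pi(t)X\subset B$ for all large $t$. Hence $K=\overline{\pi(1)B}$ is compact and absorbing. Choose $T>0$ with $\pi(t)K\subset K$ for all $t\ge T$. Then
$$
\pi(s')K\subset\pi(s)K\qquad\text{whenever }s'\ge s+T. \tag{13}
$$
The compact sets $\pi(nT)K$ therefore decrease to a nonempty compact set
$$
\mathcal G=\bigcap_{n\ge0}\pi(nT)K .
$$
Each $\pi(nT)K$ is absorbing, and every neighbourhood of $\mathcal G$ contains one of them. So $\mathcal G$ attracts bounded sets.

A continuous map commutes with decreasing intersections of compact sets. Together with (13), this gives
$$
\pi(t)\mathcal G=\bigcap_n\pi(t+nT)K=\mathcal G .
$$

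A bounded invariant set lies in every closed set that attracts it. Hence $\mathcal G$ contains every bounded invariant set, and $\mathcal G$ lies in every closed attracting set. This proves maximality, minimality and uniqueness. Also, $\mathcal G=\pi(1)\mathcal G$ is bounded in $H^{1+\gamma/2}$.

**Finite dimension.** Let $L$ be the constant in (11) for $X=\mathcal G$ and $t=1$. Since $\gamma>0$, the ball $D=\{h:\|h\|_{\gamma/2}\le L\}$ is compact in $L^2$. Cover it by $N$ sets of $L^2$ diameter at most $\frac12$.

Suppose $Y\subset\mathcal G$ has $L^2$ diameter at most $\varepsilon$, and pick $f\in Y$. By (11),
$$
\pi(1)Y\subset\pi(1)f+\varepsilon D .
$$
So $\pi(1)Y$ is a union of at most $N$ subsets of $\mathcal G$ of $L^2$ diameter at most $\varepsilon/2$.

Since $\pi(1)\mathcal G=\mathcal G$, induction shows that $\mathcal G$ is a union of at most $N^n$ sets of $L^2$ diameter at most $C2^{-n}$. Apply $\pi(1)$ once more. By (12), the images cover $\mathcal G$ and have $H^1$ diameter at most $C2^{-n\gamma/2}$. The fractal dimension of $\mathcal G$ in $H^1$ is therefore at most $\frac2\gamma\log_2N$. ∎

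## 5. Vanishing diffusion

In this section, constants are independent of $\kappa$. The difference $w=\theta^\kappa-\theta^0$ satisfies $w(0)=0$ and
$$
\partial_tw+u[\theta^0+w]\cdot\nabla w+\kappa\Lambda^\gamma w=-u[w]\cdot\nabla\theta^0-\kappa\Lambda^\gamma\theta^0. \tag{14}
$$
Both proofs perturb around $\theta^0$, so no separate uniform bound on $\theta^\kappa$ is needed.

### Proof of Theorem B

Fix an integer $n\ge\max(s,1)$. Put $y=\|w\|_n$ and $M=\sup_{t\le T}\|\theta^0\|_{n+2}$.

Apply $\nabla^n$ to (14) and test with $\nabla^nw$. The transport term in which all $n$ derivatives fall on $\nabla w$ vanishes, and the dissipation has a favourable sign. In the remaining Leibniz terms, bound the velocity factor in $L^\infty$ by (4). This gives
$$
(y^2)'\le C_n(M+y)y^2+2\kappa My\le C_{n,M}(1+y)y^2+\kappa^2 .
$$
As long as $y\le1$, Gronwall's inequality gives $y^2\le\kappa^2Te^{2C_{n,M}T}$. For small $\kappa$ this bound is less than $1$, so by continuity it holds on all of $[0,T]$. ∎

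### Proof of Theorem C

We use the classical device of a shrinking radius of analyticity, with the norms
$$
[f]_{n,\rho}=\sum_k|k|^ne^{\rho|k|}|\hat f(k)| .
$$
From $|m(k)|\le A|k|$ and $|j+k|\le|j|+|k|$ we get, for $\rho\ge0$,
$$
\big[u[f]\cdot\nabla g\big]_{1,\rho}\le A\big([f]_{2,\rho}[g]_{1,\rho}+[f]_{1,\rho}[g]_{2,\rho}\big). \tag{15}
$$
Fix $\rho_0\in(\tau,\bar\tau)$, and set
$$
M=\sup_{t\le\bar T}[\theta^0(t)]_{3,\rho_0}<\infty,\qquad \rho(t)=\rho_0-A(2+4M)t .
$$
Choose $T\in(0,\bar T]$ with $\rho(T)>\tau$. Put $y=[w]_{1,\rho(t)}$ and $z=[w]_{2,\rho(t)}$, so that $y\le z$.

By (14) and $\rho_0<\bar\tau$, the terms of the series for $y$ are Lipschitz in time with summable Lipschitz constants. We may therefore differentiate termwise almost everywhere. The dissipation only decreases each $|\hat w(k)|$, so (14) and (15) give
$$
y'\le(\rho'+2Ay+4AM)z+\kappa M .
$$
As long as $y\le1$, the bracket is nonpositive, and hence $y(t)\le\kappa Mt$. If $\kappa MT<1$, continuity extends this bound to all of $[0,T]$. Finally,
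$$
\|\Lambda^re^{\tau\Lambda}w(t)\|_0\le\Big(\sup_{k\ne0}|k|^{r-1}e^{-(\rho(T)-\tau)|k|}\Big)\,y(t)=O(\kappa),
$$
uniformly for $t\le T$. ∎
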